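\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\Cech}{\check{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\qvect}{\mathrm{qvect}}
\newcommand{\fold}{\mathrm{fold}}

\begin{document}
\title{On the pushforward from a divisor in Hochschild homology of matrix factorizations, via deformation to the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth divisor in a smooth complex variety $X$, and let $f$ be a function on $X$ vanishing on $Y$ and at all of its critical points. Nordstr\"om showed that the pushforward $HH_\bullet(Y)\to HH_\bullet(MF(X,f))$ is multiplication by an inverse Todd class followed by the connecting map of the residue sequence. We give a short geometric proof.
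\end{abstract}

\section{Introduction}
Let $X$ be a smooth variety and $f$ a regular function on it. Write
$$H(X,f):=\mathbb{H}^\bullet\big(X,(\Omega_X^\bullet,-df\wedge)\big),\qquad H(X):=H(X,0).$$
The Hochschild--Kostant--Rosenberg (HKR) theorem identifies the Hochschild homology $HH_\bullet(X)$ with $H(X)$. If the critical locus of $f$ lies in $f^{-1}(0)$, then the Hochschild homology $HH_\bullet(X,f)$ of the category of matrix factorizations is likewise identified with $H(X,f)$ (see \cite{Efimov}). We call these isomorphisms $I_X$ and $I_{X,f}$. The Riemann--Roch problem asks what they do to pushforward maps. Kim \cite{Kim} answered this by Serre duality when the critical loci are proper; see \cite{CKS} for stacks.

Nordstr\"om \cite{N} treated the inclusion $i:Y\hookrightarrow X$ of a smooth divisor with $f|_Y=0$, with no properness assumption. His answer involves the class
$$Td(-Y)^{-1}=\sum_{q\geq0}\frac{c_1(\oo_X(-Y))^q}{(q+1)!}$$
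and the connecting map $\delta$ of the residue sequence
\begin{equation}\label{SES}
0\to(\Omega_X^\bullet,-df\wedge)[1]\to(\Omega_X^\bullet(\log Y),-df\wedge)[1]\to(\Omega_Y^\bullet,0)\to0 .
\end{equation}
Both are written out in section \ref{setup}, in terms of an affine cover $\UU$.

\begin{theorem}[\cite{N}, theorem 1]\label{main}
Let $X$ be a smooth variety, $i:Y\hookrightarrow X$ a smooth divisor, and $f$ a regular function vanishing on $Y$ and on its critical locus. Then the following diagram commutes in the derived category $D_{\Z/2}(\C)$ of $\Z/2$-graded complexes of vector spaces:
$$\begin{tikzcd}
HH_\bullet(Y)\arrow{d}{I_Y}\arrow{rrr}{HH_\bullet(i_*)}&&&HH_\bullet(X,f)\arrow{d}{I_{X,f}}\\
\Cech(\UU,\Omega_Y^\bullet)\arrow{rr}{\bar\wedge\, Td(-Y)^{-1}}&&\Cech(\UU,\Omega_Y^\bullet)\arrow{r}{\delta}&\Cech(\UU,(\Omega_X^\bullet,-df\wedge)).
\end{tikzcd}$$
\end{theorem}

The proof in \cite{N} follows an arbitrary \v{C}ech--Hochschild chain around the diagram. For this it develops lax morphisms of presheaves of dg categories, an HKR map for the Koszul dg algebra resolving $\oo_Y$, and a \v{C}ech supertrace for curved categories.

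The purpose of this paper is to give a proof that needs none of these constructions. The difference between the two paths around the diagram commutes with transversal pullback. It vanishes when $f=0$ and the given class extends to $X$, because of the exact sequence $0\to\oo_X(-Y)\to\oo_X\to\oo_Y\to0$. Both conditions hold on the exceptional divisor of the blow-up of $X\times\PP^1$ along $Y\times\{0\}$, since that divisor maps to $Y$. An elementary lemma about forms on the blow-up then carries the vanishing back to $X$. The only Hochschild class we compute by hand is that of the identity of a line bundle.

The method is the deformation to the normal cone of Baum, Fulton and MacPherson (see \cite{BFM} and \cite[section 15.2]{Fulton}). For matrix factorizations, Kim \cite{Kim} uses it to evaluate integrals against the Chern character of a graph. Clausen and Scholze \cite[lecture XV]{CS} compare the pushforwards on Hochschild homology and Hodge cohomology of compact complex manifolds through their formal properties, and our argument is in the same spirit. We compare the fibres of the deformation by restriction alone, with no integration, so properness plays no role.

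\subsection{Summary of paper}
Section 2 states the general facts about Hochschild homology that we quote. Section 3 recalls the definition of the HKR maps and shows how they behave under pullback and under tensoring with a line bundle. In section 4 we prove three lemmas and deduce the theorem. We take definitions from \cite{N}, but none of its results.

\subsection{Notation and conventions}
Varieties are smooth, separated and of finite type over $\C$. They need not be connected or quasi-projective. A morphism in $D_{\Z/2}(\C)$ is determined by its effect on cohomology, so we work with cohomology classes throughout.

Each variety carries a finite ordered affine cover $\UU=(U_j)$, and closed subvarieties carry the induced cover. For a presheaf of complexes $(F,d)$, the \v{C}ech complex $\Cech(\UU,F)$ has differential $D=\check d+(-1)^pd$ in \v{C}ech degree $p$. A pairing of presheaves of complexes induces the pairing of complexes
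$$(\alpha\cdot\beta)_{j_0\dots j_{p+q}}=(-1)^{kq}\alpha_{j_0\dots j_p}\beta_{j_p\dots j_{p+q}},$$
where $\alpha,\beta$ have \v{C}ech degrees $p,q$ and $\alpha$ has internal degree $k$.

A morphism $\varphi:X'\to X$ always comes with a weakly increasing map $r$ of index sets such that $\varphi(U'_j)\subset U_{r(j)}$. This can be arranged by refining and reordering the cover of $X'$. We put $(\varphi^*\alpha)_{j_0\dots j_p}=\varphi^*\alpha_{r(j_0)\dots r(j_p)}$, read as zero if an index repeats. This respects differentials and products. Pullbacks of $f$ are again called $f$.

Vector bundles are understood to be presented by transition matrices on a finite indexed open cover, which depends on the bundle. With this standard device our categories are small, pullback is strictly functorial and commutes strictly with tensor product, and $\oo$ is a strict unit.

\section{Background on Hochschild invariants}
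\subsection{Hochschild complexes}
All dg categories are regarded as $\Z/2$-graded. The Hochschild complex $C_\bullet(\mathscr C)$ of a dg category is spanned by chains $a_0[a_1|\cdots|a_k]$ of cyclically composable morphisms. When the $a_l$ are even and closed, the differential $b$ sends this chain to
$$a_0a_1[a_2|\cdots|a_k]+\sum_{l=1}^{k-1}(-1)^la_0[\cdots|a_la_{l+1}|\cdots]+(-1)^ka_ka_0[a_1|\cdots|a_{k-1}].$$
Shuffles give a natural chain map $C_\bullet(\mathscr C)\otimes C_\bullet(\mathscr D)\to C_\bullet(\mathscr C\otimes\mathscr D)$ (see \cite[section 4.2]{Loday}, \cite[section 2.2]{Kim}). Taking the product over $k$ in place of the sum gives the complex of the second kind $C^{II}_\bullet$ of \cite{PP}. It is functorial for strict functors of curved dg categories, and it enters only through the definition of $I_{X,f}$.

\subsection{Pseudo functors}
A \emph{pseudo functor} $\mathscr C\dashrightarrow\mathscr D$ is given by a dg bimodule $B(Q,V)$, with $Q\in\mathscr D$ and $V\in\mathscr C$, such that each right $\mathscr D$-module $B(-,V)$ is perfect. Composition is the derived tensor product. A dg functor $F$ gives the bimodule $\Hom(Q,FV)$. We use the following standard consequence of Morita invariance and localization.

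\begin{prop}[Keller; see {\cite[theorem 2.4]{Keller1}, \cite[section 5]{Keller2}}]\label{keller}
A pseudo functor induces a map on Hochschild homology, which is the evident one for a dg functor. This map is compatible with composition, depends only on the quasi-isomorphism class of the bimodule, and is additive on short exact sequences of such bimodules.
\end{prop}

We use the same symbol for a pseudo functor and the map it induces.

\section{Hochschild homology of matrix factorizations}
\subsection{The HKR maps}
Let $\qvect(X,f)$ be the curved dg category of $\Z/2$-graded vector bundles $P$ with an odd endomorphism $d_P$, the curvature being $d_P^2-f$. The objects of curvature zero are the matrix factorizations, and they form the dg category $\vect(X,f)$. The object $(\oo_X,0)$ has curvature $-f$ and spans a subcategory $\oo_{-f}$. Let $\perf(X)$ be the dg category of bounded complexes of vector bundles.

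Replacing the morphism complexes by $\Cech(\UU,\underline{\Hom}(-,-))$ gives the enhancements $\vect_{\Cech}(X,f)$ and $\perf_{\Cech}(X)$ of the derived categories. Their Hochschild homologies are $HH_\bullet(X,f)$ and $HH_\bullet(X)$.

Each of these categories $\mathscr E$ is defined over every open set of $X$. Write $\bC(\mathscr E)$ for the \v{C}ech complex of the presheaf $U\mapsto C_\bullet(\mathscr E(U))$, and define $\bC^{II}(\mathscr E)$ similarly. Put
$$\varepsilon(a_0[a_1|\cdots|a_k])=\tfrac1{k!}\,a_0\,da_1\wedge\dots\wedge da_k .$$
As in \cite{Efimov} and \cite[sections 3.3 and 3.4]{N}, the map $I_{X,f}$ is defined by the zigzag
\begin{multline}\label{zig1}
C_\bullet(\vect_{\Cech}(X,f))\to\bC(\vect_{\Cech})\xleftarrow{\sim}\bC(\vect)\to\bC^{II}(\qvect)\\
\xleftarrow{\sim}\bC^{II}(\oo_{-f})\xrightarrow{\varepsilon}\Cech(\UU,(\Omega_X^\bullet,-df\wedge)),
\end{multline}
and $I_X$ by the zigzag
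\begin{equation}\label{zig2}
C_\bullet(\perf_{\Cech}(X))\to\bC(\perf_{\Cech})\xleftarrow{\sim}\bC(\perf)\xleftarrow{\sim}\bC(\oo)\xrightarrow{\varepsilon}\Cech(\UU,\Omega_X^\bullet).
\end{equation}
In each, the first arrow is restriction. The other unnamed arrows come from inclusions of categories and from $C_\bullet\to C_\bullet^{II}$.

The backward arrows are quasi-isomorphisms over every affine open set, hence on \v{C}ech complexes. For $\oo_{-f}\subset\qvect$ this is \cite[section 2.6]{PP}, and for the others it is Morita invariance. Thus $I_{X,f}$ is defined for every $f$. The hypothesis on the critical locus makes it an isomorphism \cite{Efimov}, but we will not use this.

Reducing degrees modulo $2$ gives a functor $\fold:\perf_{\Cech}(X)\to\vect_{\Cech}(X,0)$ and maps the zigzag (\ref{zig2}) to the zigzag (\ref{zig1}). Hence
\begin{equation}\label{fold}
I_{X,0}\circ\fold=I_X .
\end{equation}
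A morphism $\varphi:X'\to X$ acts on every term of the two zigzags by pulling back bundles, morphisms and forms, and this action commutes with every arrow. Hence
\begin{equation}\label{natural}
\varphi^*I_{X,f}=I_{X',f}\,\varphi^*,\qquad \varphi^*I_X=I_{X'}\,\varphi^* .
\end{equation}

\subsection{Tensoring with a line bundle}
Let $L$ be a line bundle with trivializations $e_j:\oo_{U_j}\to L|_{U_j}$, and put $g_{jk}=e_j^{-1}e_k$. Then $c_1(L)$ is the \v{C}ech cocycle $(d\log g_{jk})_{j<k}$. The next formula is well known (compare \cite[theorem 4.5]{Cal} and \cite{CKK}). We prove it in order to have it with the present definitions and signs. Transition functions are inserted into Hochschild chains in a similar way in \cite[section 4.5]{N}.

\begin{lemma}\label{line}
For $a\in HH_\bullet(X)$ we have $I_X(L\otimes a)=\exp(c_1(L))\cdot I_X(a)$.
\end{lemma}

\begin{proof}
Let $\mathscr L(U)$ be the full subcategory of vector bundles on $U$ with objects $\oo_U$ and $L|_U$. Define $p$-cochains in $\bC(\mathscr L)$ by
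\begin{align*}
z^p_{j_0\dots j_p}&=g_{j_pj_0}[g_{j_0j_1}|\cdots|g_{j_{p-1}j_p}],\\
h^p_{j_0\dots j_p}&=e_{j_p}^{-1}[e_{j_0}|g_{j_0j_1}|\cdots|g_{j_{p-1}j_p}].
\end{align*}
We have $bh^0=z^0-\id_L$. For $p\geq1$ the first term of $bh^p$ is $z^p$, and the remaining terms omit $j_0,\dots,j_p$ in turn, so $bh^p=z^p-\check dh^{p-1}$. Therefore
$$D\sum_p(-1)^{\binom{p+1}2}h^p=z-\id_L,\qquad\text{where } z:=\sum_p(-1)^{\binom p2}z^p\in\bC(\oo).$$
Since $g_{j_pj_0}$ is the inverse of $g_{j_0j_1}\cdots g_{j_{p-1}j_p}$, we have
$$\varepsilon(z^p)_{j_0\dots j_p}=\tfrac1{p!}\,d\log g_{j_0j_1}\wedge\dots\wedge d\log g_{j_{p-1}j_p}.$$
By the sign rule for products, this says that $\varepsilon(z)=\exp(c_1(L))$.

The tensor product $\mathscr L(U)\otimes\perf_{\Cech}(U)\to\perf_{\Cech}(U)$ and the shuffle map give a pairing $\bC(\mathscr L)\otimes\bC(\perf_{\Cech})\to\bC(\perf_{\Cech})$, in which $\id_L$ acts as $L\otimes-$. On $\bC(\oo)$ it restricts to the shuffle product, which $\varepsilon$ carries to the product of forms. Represent the image of $a$ in $\bC(\perf_{\Cech})$ by a cocycle $w\in\bC(\oo)$. The image of $L\otimes a$ is then represented by $\id_L\cdot w$, and so by $z\cdot w$. Thus $I_X(L\otimes a)=[\varepsilon(z)\cdot\varepsilon(w)]=\exp(c_1(L))\cdot I_X(a)$.
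\end{proof}

\section{Main problem}
\subsection{Setup}\label{setup}
Let $i:Y\hookrightarrow X$ be a smooth divisor with $f|_Y=0$. As in \cite{N}, we take a cover such that $Y$ has an equation $x_j$ on each $U_j$. Put
$$\theta=(d\log x_j)_j,\qquad c=\check d\theta=c_1(\oo_X(-Y)),\qquad \tau=\sum_{q\geq0}\frac{c^q}{(q+1)!}.$$
The operator $\bar\wedge\,Td(-Y)^{-1}$ of \cite[section 4.4]{N} is $\omega\mapsto\tau|_Y\cdot\omega$. The two sign rules agree because each term of $\tau$ has equal \v{C}ech degree and form degree.

The last map in (\ref{SES}) sends $d\log x_j\wedge\alpha+\beta$ to $\alpha|_Y$. So if $\omega\in\Cech(\UU,\Omega_Y^\bullet)$ is a cocycle and $\tilde\omega\in\Cech(\UU,\Omega_X^\bullet)$ is a cochain restricting to it, then $D(\theta\cdot\tilde\omega)$ has no poles, and the connecting map is
\begin{equation}\label{delta}
\delta[\omega]=-[D(\theta\cdot\tilde\omega)].
\end{equation}
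Changing the equations $x_j$ changes $\theta$ by a cochain without poles, so it affects neither $\delta$ nor the class of $\tau$.

\begin{rmk}
The minus sign in (\ref{delta}) comes from the shift in (\ref{SES}), and gives $\delta(1)=c_1(\oo_X(Y))$ when $f=0$. In terms of the mapping cone used in \cite{N}, $\delta$ is minus the projection. This matches the first lemma of \cite[section 4.6]{N}, where the projection is preceded by $-Td^{-1}$.
\end{rmk}

The pushforward $i_*:\perf_{\Cech}(Y)\dashrightarrow\vect_{\Cech}(X,f)$ is the bimodule
$$B(Q,V)=\Cech(\UU,\underline{\Hom}(Q,i_*V)).$$
Here $i_*V$, graded modulo $2$, is a coherent factorization of $f$, because $f$ acts on it by zero.

We recall why $B(-,V)$ is perfect. Choose a $\Z/2$-graded vector bundle $G$ with an even surjection $\rho:G\to i_*V$, which is possible on any smooth variety \cite[exercise III.6.8]{Har}. The factorization $P_0=G\oplus G[1]$ with differential $(g,g')\mapsto(fg',g)$ maps onto $i_*V$ by $(g,g')\mapsto\rho g+d_V\rho g'$. Since $i_*V$ locally has projective dimension at most one, we obtain an exact sequence
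\begin{equation}\label{resolution}
0\to P_1\to P_0\to i_*V\to0
\end{equation}
with $P_0,P_1\in\vect(X,f)$. The functor $\Cech(\UU,\underline{\Hom}(Q,-))$ is exact on coherent factorizations. Hence $B(-,V)$ is quasi-isomorphic to the module represented by $P=\mathrm{Cone}(P_1\to P_0)$.

Theorem \ref{main} asserts the vanishing of the map
$$\Delta_{X,Y}:HH_\bullet(Y)\to H(X,f),\qquad \Delta_{X,Y}(a)=I_{X,f}(i_*a)-\delta\big(\tau|_Y\cdot I_Y(a)\big).$$

\subsection{Base change}
\begin{lemma}\label{basechange}
Let $\varphi:X'\to X$ be a morphism such that the scheme $Y'=\varphi^{-1}(Y)$ is a smooth divisor, possibly empty. Let $\psi:Y'\to Y$ be the restriction of $\varphi$. Then $\varphi^*\Delta_{X,Y}=\Delta_{X',Y'}\,\psi^*$.
\end{lemma}

\begin{proof}
The $x_j$ pull back to equations for $Y'$. So $\theta$ and $\tau$ pull back to the corresponding cochains on $X'$, and (\ref{delta}) shows that $\delta$ commutes with pullback. By (\ref{natural}) and proposition \ref{keller}, it remains to show that the pseudo functors $\varphi^*i_*$ and $i'_*\psi^*$ are quasi-isomorphic, where $i'$ is the inclusion of $Y'$.

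Let $B'$ be the bimodule of $i'_*$. We have $\varphi^*i_*V=i'_*\psi^*V$ for the underived pullback, so pulling back cochains gives a map of bimodules $B(Q,V)\to B'(\varphi^*Q,\psi^*V)$. The composite pseudo functor $\varphi^*i_*$ is the derived extension of scalars of $B$ along $\varphi^*$. By adjunction we get a morphism from it to $i'_*\psi^*$.

Fix $V$. Extension of scalars takes the module represented by $P$ to the one represented by $\varphi^*P$. At $V$ our morphism is therefore the natural map
$$\Hom(-,\varphi^*P)\to B'(-,\psi^*V).$$
The $\varphi^*x_j$ are not zero divisors, so $\mathrm{Tor}_1^{\oo_X}(\oo_{X'},i_*V)=0$. Hence (\ref{resolution}) stays exact after pullback, and this map is a quasi-isomorphism.
\end{proof}

\subsection{Classes that extend to $X$}
\begin{lemma}\label{extend}
If $f=0$, then $\Delta_{X,Y}(i^*a)=0$ for all $a\in HH_\bullet(X)$.
\end{lemma}

\begin{proof}
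For $V\in\perf_{\Cech}(X)$, apply $\Cech(\UU,\underline{\Hom}(Q,-))$ to
$$0\to\oo_X(-Y)\otimes V\to V\to i_*i^*V\to0 .$$
The result is an exact sequence of bimodules, so $i_*i^*a=\fold(a-\oo_X(-Y)\otimes a)$ by proposition \ref{keller}. Let $\omega$ be a cocycle representing $I_X(a)$. By (\ref{fold}) and lemma \ref{line},
$$I_{X,0}(i_*i^*a)=[(1-e^c)\cdot\omega].$$
On the other hand $I_Y(i^*a)=[\omega|_Y]$ by (\ref{natural}). Using the cocycle $\tau\cdot\omega$ as the lift in (\ref{delta}), we find
$$\delta\big(\tau|_Y\cdot I_Y(i^*a)\big)=-[D(\theta\cdot\tau\cdot\omega)]=-[c\cdot\tau\cdot\omega]=[(1-e^c)\cdot\omega].$$
The two classes agree.
\end{proof}

\subsection{Deformation to the normal cone}
Let $\sigma:M\to W=X\times\PP^1$ be the blow-up along $Z=Y\times\{0\}$. Its exceptional divisor $E$ is a $\PP^1$-bundle over $Z$. Let $\pi:M\to X$ be the projection. Denote by $X_0$, $X_\infty$ and $\tilde Y$ the strict transforms of $X\times\{0\}$, $X\times\{\infty\}$ and $Y\times\PP^1$. Each maps isomorphically onto its image in $W$, since $Z$ meets that image in a Cartier divisor or not at all.

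Let $x$ be a local equation for $Y$ and $t$ the coordinate on $\PP^1$. Near $E$ there are two kinds of charts.
\begin{itemize}
\item In the chart $x=tu$ we have $E=\{t=0\}$ and $\tilde Y=\{u=0\}$, and $X_0$ is absent.
\item In the chart $t=xv$ we have $E=\{x=0\}$ and $X_0=\{v=0\}$, and $\tilde Y$ is absent.
\end{itemize}
Thus $\tilde Y$ is a smooth divisor which misses $X_0$ and meets $E$ transversally. It also meets $X_\infty$ transversally, in $Y_\infty=Y\times\{\infty\}$.

\begin{lemma}\label{blowup}
If $\gamma\in H(M,f)$ restricts to zero on $E$ and on $X_0$, then it restricts to zero on $X_\infty$.
\end{lemma}

\begin{proof}
Consider the complexes
$$J^\bullet=\ker(\Omega_W^\bullet\to\Omega_Z^\bullet),\qquad K^\bullet=\ker(\Omega_M^\bullet\to\Omega_E^\bullet)=\Omega_M^\bullet(\log E)(-E),$$
with differential $-df\wedge$. We claim that pullback gives isomorphisms $J^q\cong R\sigma_*K^q$. This is a classical property of blow-ups (see for example \cite{GN}), and in our case it can be seen directly.

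Near a point of $Z$, complete $x,t$ to \'etale coordinates $x,t,y_1,\dots,y_m$. In the first chart $dx/t=du+u\,dt/t$, so $dx/t,dt/t,dy_1,\dots,dy_m$ is a basis of $\Omega^1_M(\log E)$. The second chart is symmetric. Let $\mu$ run over the exterior monomials in $dx,dt,dy_1,\dots,dy_m$, and let $n(\mu)\in\{0,1,2\}$ count the factors of $\mu$ among $dx,dt$. Then
$$K^\bullet=\bigoplus_\mu\oo_M\big((n(\mu)-1)E\big)\,\sigma^*\mu,\qquad
J^\bullet=\bigoplus_{n(\mu)=0}\mathcal I_Z\,\mu\ \oplus\bigoplus_{n(\mu)>0}\oo_W\,\mu .$$
We have the standard equalities $R\sigma_*\oo_M=\oo_W$ and $R\sigma_*\oo_E=\oo_Z$. Also $R\sigma_*\oo_E(E)=0$, since $\oo_E(E)$ has degree $-1$ on the fibres. It follows that $R\sigma_*\oo_M(-E)=\mathcal I_Z$ and $R\sigma_*\oo_M(E)=\oo_W$, which proves the claim.

Using the finite filtration by form degree, we conclude that $\sigma^*:\mathbb H^\bullet(W,J^\bullet)\to\mathbb H^\bullet(M,K^\bullet)$ is an isomorphism. Since $\gamma|_E=0$, the class $\gamma$ comes from $\mathbb H^\bullet(M,K^\bullet)$. Hence $\gamma=\sigma^*\eta$ for some $\eta\in H(W,f)$.

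By the K\"unneth formula, $\eta=\eta_0\otimes1+\eta_1\otimes\xi$ with $\eta_0,\eta_1\in H(X,f)$ and $\xi\in H^1(\PP^1,\Omega^1_{\PP^1})$. So $\eta$ restricts to $\eta_0$ on every slice $X\times\{t\}$. Identifying $X_0$ and $X_\infty$ with $X$, we get $\gamma|_{X_\infty}=\eta_0=\gamma|_{X_0}=0$.
\end{proof}

\subsection{Main theorem}
We can now prove theorem \ref{main}, in the following form.

\begin{theorem}
Let $i:Y\hookrightarrow X$ be a smooth divisor in a smooth variety, and let $f$ be a regular function with $f|_Y=0$. Then for every $a\in HH_\bullet(Y)$,
$$I_{X,f}(i_*a)=\delta\big(I_Y(a)\,\bar\wedge\,Td(-Y)^{-1}\big).$$
\end{theorem}

\begin{proof}
Give $M$ a cover which refines $\pi^{-1}\UU$ and on whose members $\tilde Y$ has equations. For a closed subvariety $T\subset M$ with $\pi(T)\subset Y$, let $a_T\in HH_\bullet(T)$ be the pullback of $a$ along $\pi:T\to Y$. These classes are compatible with restriction. Both $\tilde Y$ and $E$ are such subvarieties, and in particular $f$ vanishes on both. Put
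$$\gamma=\Delta_{M,\tilde Y}(a_{\tilde Y})\in H(M,f).$$
We compute the restrictions of $\gamma$ by lemma \ref{basechange}.

Since $X_0$ misses $\tilde Y$, we have $\gamma|_{X_0}=0$. Next, $\gamma|_E=\Delta_{E,E\cap\tilde Y}(a_{E\cap\tilde Y})$. This is zero by lemma \ref{extend}, because $f|_E=0$ and $a_{E\cap\tilde Y}$ is the restriction of $a_E$. Lemma \ref{blowup} now gives $\gamma|_{X_\infty}=0$.

Finally, apply lemma \ref{basechange} to the inclusion $X_\infty\hookrightarrow M$ and to $\pi|_{X_\infty}:X_\infty\to X$. We obtain
$$0=\gamma|_{X_\infty}=\Delta_{X_\infty,Y_\infty}(a_{Y_\infty})=(\pi|_{X_\infty})^*\Delta_{X,Y}(a).$$
As $\pi|_{X_\infty}$ is an isomorphism, $\Delta_{X,Y}(a)=0$.
\end{proof}

\end{document}
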